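# The Cantor part of the gradient in total variation denoising

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be obtained from a scalar function $f$ by Rudin–Osher–Fatemi denoising or by the total variation flow, in any dimension. We prove that $D^su=\theta\,D^sf$ with $0\le\theta\le1$. This answers the question of Giacomelli–Łasica and Chambolle–Łasica whether the Cantor part of the gradient is controlled by that of the datum. For denoising of bounded data we show that the Cantor part is never attenuated: it is kept exactly on a Borel set and erased elsewhere. We also prove $|D^su|\le|D^sf|$ for vectorial denoising of bounded planar images with any number of channels. Local Sobolev regularity is inherited in all these settings.

## 1. Introduction

Let $\Omega\subset\mathbb R^m$, $m\ge2$, be a bounded Lipschitz domain, and let $U\subset\Omega$ be open. For $v:\Omega\to\mathbb R^n$ put $TV(v)=|Dv|(\Omega)$, with the Euclidean (Frobenius) norm. For $f\in L^2(\Omega;\mathbb R^n)$ and $\lambda>0$, let $R_\lambda f$ be the minimizer of
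$$TV(v)+\frac1{2\lambda}\int_\Omega|v-f|^2 .$$
The total variation flow is $S(t)f=\lim_{N\to\infty}(R_{t/N})^Nf$, with convergence in $L^2$ [4]. Both $R_\lambda f$ and $S(t)f$, $t>0$, belong to $BV(\Omega)$. We write $D^sv=D^jv+D^cv$ for the singular part of $Dv$ and its splitting into jump and Cantor parts.

### Previous results

In one dimension, $|Du|\le|Df|$ as measures. This is due to Briani, Chambolle, Novaga and Orlandi [5] for $n=1$ (see also [3]) and to Giacomelli and Łasica [9] for all $n$. Grochulska and Łasica [12] treat other integrands. For $m\ge2$ the inequality fails for the absolutely continuous part, and the best known results are the following.

* **Jumps.** One has $|D^ju|\le|D^jf|$. For scalar denoising and the scalar flow, see Caselles, Chambolle and Novaga [6] and Caselles, Jalalzai and Novaga [7]. Valkonen [18] and Chambolle and Łasica [8] treat more general denoising models, and [8] includes vectorial $TV$ with bounded data.
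* **Total mass.** If $n=1$ and $\Omega$ is convex, Łasica and Rybka [14] prove $|D^su|(\Omega)\le|D^sf|(\Omega)$ and preservation of $W^{1,p}(\Omega)$. This says nothing about the location of $D^su$.
* **Local regularity.** For $n=1$, Porretta [16] proves local Lipschitz estimates in all dimensions. He notes that it is unclear how to localize the Sobolev estimates.

Whether $|D^cu|\le|D^cf|$ for $m\ge2$ was asked in [9] and again in [12]. In [8, §9] it is recorded as open "even in the case of scalar TV".

### New results

Our first theorem also covers the functional $\int_\Omega F(Dv)$ in place of $TV$, where $F:\mathbb R^m\to[0,\infty)$ is convex and, for some $\Lambda\ge1$,
$$\Lambda^{-1}|\xi|-\Lambda\le F(\xi)\le\Lambda(1+|\xi|),\qquad D^2F\le\frac{\Lambda}{|\xi|}I\ \text{ in distributions on }\{|\xi|>\Lambda\}.\tag{1}$$
Examples are $|\xi|$, $\sqrt{1+|\xi|^2}$, and all norms that are $C^{1,1}$ away from $0$.

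**Theorem 1.** *Let $n=1$, $f\in L^2(\Omega)\cap BV_{loc}(U)$, and $u=R_\lambda f$ or $u=S(t)f$. There is a Borel function $\theta:U\to[0,1]$ such that*
$$D^su=\theta\,D^sf\quad\text{in }U.$$
*In particular $|D^cu|\le|D^cf|$ as measures in $U$, and $f\in SBV_{loc}(U)$ implies $u\in SBV_{loc}(U)$. The same holds for every $F$ satisfying* (1).

The Hessian condition cannot be dropped, since the $\ell^1$ norm can create jumps from smooth data [13].

Denoising typically shrinks jumps by a nontrivial factor. The Cantor part behaves differently.

**Theorem 2.** *Let $n=1$, $f\in L^\infty(\Omega)\cap BV_{loc}(U)$ and $u=R_\lambda f$. There is a Borel set $K\subset U$ such that $D^cu=\mathbf 1_K\,D^cf$ in $U$.*

For systems, neither level sets nor the maximum principle for directional derivatives are available. In the plane we replace them by a new null Lagrangian.

**Theorem 3.** *Let $m=2$, $n\ge2$, $f\in L^\infty(\Omega;\mathbb R^n)\cap BV_{loc}(U;\mathbb R^n)$ and $u=R_\lambda f$. Then*
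$$|D^su|\le|D^sf|\quad\text{as measures in }U.$$
*More precisely, if $D^su=\xi\mu$ and $D^sf=\zeta\mu$ with $\mu=|D^su|+|D^sf|$, then $|\xi|^2\le\xi:\zeta$ holds $\mu$-a.e.*

**Theorem 4.** *If $f\in L^2(\Omega;\mathbb R^n)\cap W^{1,p}_{loc}(U;\mathbb R^n)$, then $u\in W^{1,p}_{loc}(U;\mathbb R^n)$ in each of the following cases:*

* (a) *$n=1$, $1\le p\le\infty$, and $u=R_\lambda f$ or $S(t)f$;*
* (b) *$m=2$, $f$ bounded, $1\le p\le\infty$, and $u=R_\lambda f$;*
* (c) *$m,n$ arbitrary, $3/2<p\le\infty$, and $u=R_\lambda f$ or $S(t)f$.*

We do not settle the Cantor-part question for systems with $m\ge3$, or for the vectorial flow.

## 2. Preliminaries

For $k>0$ define
$$h_k(r)=\begin{cases}1-k/r,&r>k,\\0,&r\le k,\end{cases}\qquad G_k(r)=\int_0^rh_k .$$
Then $G_k$ is convex, $0\le G_k(r)\le(r-k)_+$, and $G_k(r)/r\to1$ as $r\to+\infty$. For a signed measure $\nu=\nu^a\,dx+\nu^s$ we have $G_k(\nu)=G_k(\nu^a)\,dx+(\nu^s)_+$. Hence, for continuous compactly supported $\varphi$,
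$$\lim_{k\to\infty}\int\varphi^2\,G_k(\nu)=\int\varphi^2\,d(\nu^s)_+.\tag{2}$$
Truncations of this type are used to detect singular parts in [12].

We use three standard facts about a convex function $G\ge0$ of at most linear growth [1, 11].

* The functional $v\mapsto\int\varphi^2G(Dv)$ is lower semicontinuous on $BV_{loc}$ under $L^1_{loc}$ convergence.
* If $f_j$ are the mollifications of $f\mathbf 1_\Omega$, $f\in BV_{loc}(U)$ and $\varphi\in C_c^\infty(U)$, then $\int\varphi^2G(Df_j)\to\int\varphi^2G(Df)$.
* Every $v\in BV(\Omega)\cap L^2(\Omega)$ is an $L^2$ limit of functions $v_j\in C^\infty(\overline\Omega)$ with $\int_\Omega G(Dv_j)\to\int_\Omega G(Dv)$.

We prove our estimates first for $f\in C^\infty(\overline\Omega)$ and for the minimizer $u_\varepsilon$ of
$$\int_\Omega F_\varepsilon(Dv)+\frac1{2\lambda}\int_\Omega|v-f|^2 .\tag{3}$$
Here $F_\varepsilon$ is smooth and convex, $F_\varepsilon\ge F-\varepsilon$, and $F_\varepsilon\to F$ locally uniformly.

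Comparison with $v=0$ bounds $u_\varepsilon$ in $BV\cap L^2$. Any limit point has limit energy no larger than that of any $v\in C^\infty(\overline\Omega)$. Thus $u_\varepsilon\to R_\lambda f$ in $L^1$ and weakly in $L^2$. We then pass to general $f$ by mollification, using that $R_\lambda$ is an $L^2$ contraction.

## 3. Proof of Theorem 1

Take $F_\varepsilon=F*\varrho_\varepsilon+\frac\varepsilon2|\xi|^2$, where $\varrho_\varepsilon$ is a radial mollifier and $\varepsilon\le1$. By (1) and convexity,
$$D^2F_\varepsilon(\xi)\le\Big(\frac{2\Lambda}{|\xi|}+\varepsilon\Big)I\quad\text{for }|\xi|\ge k_0:=2\Lambda+2,$$
$$DF_\varepsilon(\xi)\cdot\xi\ge\Lambda^{-1}|\xi|-3\Lambda+\varepsilon|\xi|^2\quad\text{for all }\xi.$$

Let $f$ be smooth and write $u=u_\varepsilon$. Since $D^2F_\varepsilon$ is bounded and uniformly positive, difference quotients give $u\in W^{2,2}_{loc}$. For a unit vector $e$, the function $v=\partial_eu$ solves
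$$v-\partial_ef=\lambda\operatorname{div}(A\nabla v),\qquad A=D^2F_\varepsilon(\nabla u).$$

Let $\varphi\in C_c^\infty(U)$ and $k\ge k_0$. Test with $\varphi^2h_k(v)$. Convexity of $G_k$ and the Cauchy–Schwarz inequality for $A$ give
$$\begin{aligned}
\int\varphi^2\big(G_k(v)-G_k(\partial_ef)\big)
&\le-\lambda\int_{\{v>k\}}\big(\varphi^2h_k'(v)A\nabla v\cdot\nabla v+2\varphi h_k(v)A\nabla v\cdot\nabla\varphi\big)\\
&\le\lambda\int_{\{v>k\}}\frac{h_k(v)^2}{h_k'(v)}\,A\nabla\varphi\cdot\nabla\varphi\\
&\le\frac\lambda k\|\nabla\varphi\|_\infty^2\int_\Omega\big(2\Lambda|\nabla u|+\varepsilon|\nabla u|^2\big).
\end{aligned}$$
The last step uses $h_k(v)^2/h_k'(v)=(v-k)^2/k\le|\nabla u|^2/k$.

Testing the Euler–Lagrange equation of (3) with $u$ gives
$$\lambda\int_\Omega DF_\varepsilon(\nabla u)\cdot\nabla u=\int_\Omega(f-u)u\le\tfrac12\big(\|f\|_2^2-\|u\|_2^2\big).$$
With $C=\Lambda^2\|\nabla\varphi\|_\infty^2$ we conclude that
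$$\int\varphi^2G_k(D_eu)+\frac Ck\|u\|_2^2\le\int\varphi^2G_k(D_ef)+\frac Ck\|f\|_2^2+\frac{6C\Lambda|\Omega|}k\,\lambda.\tag{4}$$

By Section 2, (4) holds for $u=R_\lambda f$ and every $f\in L^2(\Omega)\cap BV_{loc}(U)$. The same lower semicontinuous functional appears on both sides, and the error is linear in $\lambda$. Iterating $N$ times with $\lambda=t/N$ therefore proves (4) for $u=S(t)f$, with $t$ in place of $\lambda$.

Let $k\to\infty$. By (2), $(D^s_eu)_+\le(D^s_ef)_+$ in $U$. Write $D^su=\xi\mu$ and $D^sf=\zeta\mu$, with $\mu=|D^su|+|D^sf|$. Using a countable dense set of directions, we find that $\mu$-a.e.
$$(e\cdot\xi)_+\le(e\cdot\zeta)_+\quad\text{for all }e.$$
These are the support functions of the segments $[0,\xi]$ and $[0,\zeta]$. Hence $\xi\in[0,\zeta]$, that is, $D^su=\theta D^sf$ with $0\le\theta\le1$. Restricting to the complement of the two jump sets gives $D^cu=\theta D^cf$. ∎

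## 4. Proof of Theorem 2

It suffices to show that $\theta=1$ a.e. with respect to $|D^cu|=\theta|D^cf|$. We may then take $K=\{\theta=1\}$.

The sets $E_t=\{u>t\}$ minimize $\operatorname{Per}(E;\Omega)+\lambda^{-1}\int_E(t-f)$, see [6]. Since $f$ is bounded, they are almost minimizers of perimeter, locally uniformly in $t$. If $|\{u=t_0\}|=0$, then $E_t\to E_{t_0}$ in $L^1$ as $t\to t_0$.

For such $t_0$ and any $x_0\in U\cap\partial^*E_{t_0}$, the regularity theory for convergent almost minimizers [15, Chapter 26] gives the following. In suitable coordinates $x=(y,x_m)$ centred at $x_0$, there are a cylinder $Q=B\times(-\ell,\ell)\Subset U$ and a bounded open interval $I\ni t_0$ such that, up to null sets,
$$E_t\cap Q=\{x\in Q:x_m>X(y,t)\}\quad\text{for }t\in I.$$
Here $|X|\le\ell/2$, and the functions $X_t=X(\cdot,t)$ are bounded in $C^{1,\gamma}(B)$ for some $\gamma>0$. The map $t\mapsto X_t$ is nondecreasing. Since $E_{t+\tau}\uparrow E_t$ as $\tau\downarrow0$, it is right-continuous in $C^1$. Countably many of the boxes $Q\times I$ cover all such pairs $(x_0,t_0)$.

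Choose a Lebesgue-null Borel set $N\subset U$ that carries $|D^cu|$ in $U$ and contains no approximate discontinuity point of $u$ or $f$. By the coarea formula, it is enough to prove in each box that
$$\theta(y,X(y,t))=1\quad\text{for a.e. }(y,t)\text{ such that }(y,X(y,t))\in N.\tag{5}$$
Write $u_y,f_y$ for the vertical slices. They are $BV$ functions on $(-\ell,\ell)$ for a.e. $y$.

**Step 1: the curvature has bounded variation in $t$.** Set
$$\phi(\cdot,t)=t+\lambda\operatorname{div}\mathbf a(\nabla X_t),\qquad\mathbf a(\xi)=\frac{\xi}{\sqrt{1+|\xi|^2}}.\tag{6}$$
Compare $X_t$ with $X_t\pm\tau\eta$, where $0\le\eta\in C_c^\infty(B)$, and let $\tau\downarrow0$. Minimality and dominated convergence give
$$f_y(X_t(y)-)\le\phi(y,t)\le f_y(X_t(y)+)\tag{7}$$
in distributions on $B$. So $\phi(\cdot,t)$ is a bounded function, (7) holds a.e., and $X_t\in W^{2,2}_{loc}(B)$.

Let $\tau>0$. Almost everywhere on $\{X_t=X_{t+\tau}\}$ the first and second derivatives of the two functions agree, so $\phi(y,t+\tau)-\phi(y,t)=\tau$ there. Elsewhere, (7) gives
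$$|\phi(y,t+\tau)-\phi(y,t)|\le|Df_y|\big([X_t(y),X_{t+\tau}(y)]\big).$$
For fixed $(y,x_m)$, monotonicity shows that the set of $t$ for which this interval is nondegenerate and contains $x_m$ has measure at most $2\tau$. Hence
$$\int_{I\cap(I-\tau)}\int_B|\phi(y,t+\tau)-\phi(y,t)|\,dy\,dt\le\tau\big(|B||I|+2|Df|(Q)\big).$$

Thus $D_t\phi$ is a finite measure. We choose the representative of $\phi$ that is right-continuous in $t$ for a.e. $y$. It satisfies (6) and (7) for a.e. $t$. We denote by $\partial_t\phi$ and $\partial_tX$ the pointwise derivatives, which exist a.e.

For a.e. $(y_0,t_0)$, with $c=\partial_t\phi(y_0,t_0)$,
$$\lim_{r\to0}\ \limsup_{\tau\downarrow0}\ r^{1-m}\int_{B_r(y_0)}\Big|\frac{\phi(y,t_0+\tau)-\phi(y,t_0)}\tau-c\Big|\,dy=0.\tag{8}$$
To see this, disintegrate $|D^s_t\phi|=\nu_t\otimes dt+\nu'$, where $\nu'$ has singular $t$-marginal. Then $\nu_t\perp dy$ for a.e. $t$. Differentiate in $t$. For a.e. $t_0$, every $c$, and every ball $B'\subset B$ with rational centre and radius, the upper limit of the integral over $B'$ is at most
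$$\int_{B'}|\partial_t\phi(y,t_0)-c|\,dy+\nu_{t_0}(B').$$
Differentiation in $y$ now gives (8).

**Step 2: $\partial_t\phi=1$ a.e. on $\{\partial_tX=0\}$.** Take $(y_0,t_0)$ such that (8) holds, (6) holds at $t_0$, and $y_0$ is a density point of $\{y:\partial_tX(y,t_0)=0\}$. For a.e. small $\tau>0$, the function $\rho_\tau=(X_{t_0+\tau}-X_{t_0})/\tau\ge0$ solves
$$\lambda\operatorname{div}(A_\tau\nabla\rho_\tau)=\frac{\phi(\cdot,t_0+\tau)-\phi(\cdot,t_0)}\tau-1 .$$
Here $A_\tau$ is the mean of $D\mathbf a$ over the segment from $\nabla X_{t_0}$ to $\nabla X_{t_0+\tau}$. These matrices are uniformly elliptic and converge uniformly to $D\mathbf a(\nabla X_{t_0})$.

Choose $r_j\to0$, and then $\tau_j$ sufficiently small. On the unit ball $B_1$, the functions $v_j(y)=r_j^{-2}\rho_{\tau_j}(y_0+r_jy)$ satisfy
$$v_j\ge0,\qquad v_j\to0\text{ in measure},\qquad\operatorname{div}(A^j\nabla v_j)=b_j\to\frac{c-1}\lambda\text{ in }L^1.$$
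Each $b_j$ is bounded, and $A^j$ converges uniformly to a constant matrix $A^0$.

Let $\eta_j\in H^1_0(B_1)$ solve $\operatorname{div}(A^j\nabla\eta_j)=b_j$. By Stampacchia's estimate for $L^1$ data, $\eta_j$ is bounded in $W^{1,q}_0$ for some $q>1$. A subsequence converges weakly in $W^{1,q}$ and strongly in $L^q$ to a function $\eta$ with
$$\operatorname{div}(A^0\nabla\eta)=\frac{c-1}\lambda.$$

The differences $H_j=v_j-\eta_j$ solve the homogeneous equations, and $(H_j)_-\le|\eta_j|$. The local bound for subsolutions [10, Theorem 8.17] gives $H_j\ge-C$ in $B_{3/4}$. Since $H_j\to-\eta$ in measure, Harnack's inequality for $H_j+C$ bounds $H_j$ in $B_{1/2}$. Caccioppoli's inequality then bounds $H_j$ in $H^1(B_{1/4})$. Passing to the limit gives $\operatorname{div}(A^0\nabla\eta)=0$ in $B_{1/4}$. Hence $c=1$.

**Step 3: proof of (5).** By Theorem 1 and slicing [1, Theorems 3.107–3.108], the following holds for a.e. $y$. The slice $N_y$ is Lebesgue-null, good representatives of $u_y,f_y$ are continuous at its points, and
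$$Du_y=\theta(y,\cdot)\,Df_y\quad\text{on }N_y.\tag{9}$$

Let $\mu$ be the image of Lebesgue measure on $I$ under $X(y,\cdot)$. It is the derivative of the truncation of $u_y$ to $\overline I$, so it has no atoms in $N_y$. Let $T=\{t\in I:X_t(y)\in N_y\}$. After discarding a null subset of $T$, we have
$$u_y(X_t(y))=t,\qquad f_y(X_t(y))=\phi(y,t)\qquad(t\in T).$$
For $t<t'$ in $T$, the interval $J=[X_t(y),X_{t'}(y)]$ therefore satisfies
$$\mu(J)=Du_y(J)=t'-t,\qquad Df_y(J)=\phi(y,t')-\phi(y,t).$$

Let $t'\downarrow t$ within $T$. On the line, the differentiation theorem for measures holds for arbitrary intervals containing the point. So for a.e. $t\in T$, at the point $X_t(y)$,
$$\frac{dDu_y}{d\mu}=1,\qquad\frac{dDf_y}{d\mu}=\partial_t\phi(y,t),\qquad\frac{d\mathcal L^1}{d\mu}=\partial_tX(y,t).$$
The last derivative vanishes $\mu$-a.e. on the null set $N_y$. By Step 2, the second one equals $1$. Now (9) gives (5). ∎

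## 5. Local Sobolev estimates for systems

From now on $F=|\cdot|$ on $\mathbb R^{n\times m}$, and
$$F_\varepsilon(\xi)=\frac{(\varepsilon^2+|\xi|^2)^{(1+\varepsilon)/2}}{1+\varepsilon},\qquad0<\varepsilon\le\tfrac13 .$$
Let $f$ be smooth and write $u=u_\varepsilon$. Projecting onto a ball in $\mathbb R^n$ shows that $\|u\|_\infty\le\|f\|_\infty$.

Weak solutions of $\operatorname{div}\big((\varepsilon^2+|Du|^2)^{(q-2)/2}Du\big)=r$, with $q>1$ and bounded $r$, have locally Hölder continuous gradient. This is the Uhlenbeck–Tolksdorf regularity theory [17]. Since the system is nondegenerate, Schauder theory then shows that $u$ is smooth in $\Omega$.

Put $w=|Du|$. Where $w>0$, put
$$z=\frac{Du}w,\qquad g=\frac{\nabla w}w,\qquad\sigma=w(\varepsilon^2+w^2)^{\frac{\varepsilon-1}2},\qquad\delta=\frac{w\sigma'}\sigma=\varepsilon+\frac{(1-\varepsilon)\varepsilon^2}{\varepsilon^2+w^2}.$$
Then $DF_\varepsilon(Du)=\sigma z$, $\sigma\le(1+w)^\varepsilon$, $0<\delta\le1$, and
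$$D^2F_\varepsilon(Du)[\eta,\eta]=\frac\sigma w\big(|\eta|^2-(1-\delta)(z:\eta)^2\big).$$

Define a smooth function $\mathcal B\ge0$ and a smooth vector field $V$ by
$$\mathcal B=\sum_iD^2F_\varepsilon(Du)[\partial_iDu,\partial_iDu],\qquad V\cdot\zeta=\sum_iD^2F_\varepsilon(Du)[\partial_iDu,\partial_iu\otimes\zeta].$$
Differentiating $u-f=\lambda\operatorname{div}DF_\varepsilon(Du)$ and multiplying by $Du$ gives
$$\lambda\operatorname{div}V=w^2-Du:Df+\lambda\mathcal B.\tag{10}$$
Let $M=z^Tz$, so that $0\le M\le I$. Where $w>0$,
$$\mathcal B=\sigma w\big(|Dz|^2+\delta|g|^2\big),\qquad V=\mathcal A\nabla w,\qquad\mathcal A=\sigma\big(I-(1-\delta)M\big)\ge0.$$

By Cauchy–Schwarz,
$$(V\cdot\zeta)^2\le\mathcal B\,\sigma w\big(|\zeta|^2-(1-\delta)|M\zeta|^2\big).$$
Also $I-(1-\delta)M^2\le2\big(I-(1-\delta)M\big)$. Therefore
$$|V|^2\le\sigma w\,\mathcal B,\qquad0\le V\cdot\nabla w\le2w\,\mathcal B.\tag{11}$$

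**Proof of Theorem 4(c).** Let $\varphi\in C_c^\infty(U)$ with $0\le\varphi\le1$.

Suppose first that $3/2<p<\infty$. Set $c_p=\min\{1,2p-3\}$ and $w_\tau=\max\{w,\tau\}$, $\tau>0$. Testing (10) with $\varphi^{2p}w_\tau^{p-2}$ and using (11) gives
$$\int\varphi^{2p}w_\tau^{p-2}\big(w^2-w|Df|+c_p\lambda\mathcal B\big)\le2p\lambda\int\varphi^{2p-1}w_\tau^{p-2}\sqrt{\sigma w\mathcal B}\,|\nabla\varphi|.$$
Absorb $\mathcal B$, let $\tau\to0$, and apply Hölder's inequality. This yields
$$\|\varphi^2w\|_p\le\|\varphi^2Df\|_p+\frac{p^2\lambda}{c_p}\|\nabla\varphi\|_\infty^2\|\sigma\|_p .$$
Since $w$ is bounded in $L^1$, Jensen's inequality gives $\limsup_{\varepsilon\to0}\|\sigma\|_p\le|\Omega|^{1/p}$. Hence
$$\|\varphi^2DR_\lambda f\|_p\le\|\varphi^2Df\|_p+C(p,\varphi,\Omega)\,\lambda.\tag{12}$$
Taking $p=2$ and absorbing only half of $\mathcal B$ also shows that, for fixed smooth $f$,
$$\sup_\varepsilon\int_{U'}(w^2+\mathcal B)<\infty\qquad\text{for every }U'\Subset U.\tag{13}$$

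For $p=\infty$ we use Bernstein's method, as Porretta [16] does for $n=1$. At a positive maximum $W$ of $\varphi^3w$ we have $|g|\le C/\varphi$ and $D^2w\le Cw\varphi^{-2}I$. Since $|w\delta'|\le1$, we also have $|D\mathcal A|\le C\sigma(|g|+|Dz|)$. At this point,
$$\operatorname{div}V\le C\sigma w\big(\varphi^{-2}+\varphi^{-1}|Dz|\big)\le\mathcal B+C\sigma w\varphi^{-2}.$$
Because $\varphi\sigma\le(1+W)^\varepsilon$, (10) gives $W\le\|\varphi^3Df\|_\infty+C\lambda(1+W)^\varepsilon$. Letting $\varepsilon\to0$,
$$\|\varphi^3DR_\lambda f\|_\infty\le\|\varphi^3Df\|_\infty+C(m,\varphi)\,\lambda.\tag{14}$$

By mollification, (12) and (14) extend to all $f\in L^2(\Omega)\cap W^{1,p}_{loc}(U)$. Their constants do not depend on $f$, so iteration gives the same estimates for the flow. ∎

## 6. Systems in the plane

The inequality (11) only reaches $p>3/2$. The following lemma takes us to $p=1$. It assumes no equation.

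**Lemma 5.** *Let $O\subset\mathbb R^2$ be open and $u\in C^\infty(O;\mathbb R^n)$, $n\ge2$. Put $w=|Du|$ and, where $w>0$, $z=Du/w$, $g=\nabla w/w$ and $\kappa=\operatorname{div}z\in\mathbb R^n$. For all $k>0$ and $\varphi\in C_c^\infty(O)$,*
$$\int_{\{w>k\}}\varphi^2\,\frac kw\,(zg)\cdot\kappa\ \ge\ -\frac{32}k\int_{\{w>k\}}w\big(\varphi^2|\kappa|^2+|\nabla\varphi|^2\big).$$

**Proof.** Replacing $u$ by $u/k$, assume $k=1$. We construct a locally Lipschitz 1-form $\omega$ on $O$ that vanishes on $\{w\le1\}$ and satisfies
$$d\omega+\frac{(zg)\cdot\kappa}w\ge\frac{|\omega|^2}{32w}-14w|\kappa|^2\quad\text{on }\{w>1\}.\tag{15}$$
Here 2-forms are identified with functions. The lemma follows from (15), because $d\omega=0$ a.e. on $\{w\le1\}$ and
$$\int\varphi^2d\omega=-2\int\varphi\,d\varphi\wedge\omega\le\int_{\{w>1\}}\Big(\frac{\varphi^2|\omega|^2}{32w}+32w|\nabla\varphi|^2\Big).$$

*Step 1: the form.* Let $z_1,z_2$ be the columns of $z$. Define
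$$s=2|z_1\wedge z_2|\in[0,1],\qquad L=1+(w-1)s,\qquad\chi=|z_1|^2-|z_2|^2+2i\,z_1\cdot z_2,$$
$$\vartheta=z_2\cdot dz_1-z_1\cdot dz_2,\qquad\upsilon=\tfrac12\operatorname{Im}(\bar\chi\,d\chi).$$
On $\{w>1\}$ set
$$\omega=\frac{w-1}L\,\vartheta+\frac{(w-1)^2}{wL(1+s)}\,\upsilon,$$
and set $\omega=0$ elsewhere. This is the pullback by $Du$ of a locally Lipschitz form on $\mathbb R^{n\times2}$.

That form is $C^1$ on $\{w>1\}$. Indeed, it depends smoothly on the matrix and on $s$, and $s$ is locally Lipschitz and smooth where it is positive. At a matrix with $s=0$, the partial derivative in $s$ is $-(w-1)^2(\vartheta+\upsilon)$, and this vanishes. To check it, use the invariance of $\vartheta,\upsilon$ under rotations of the plane to assume $z_2=0$. Then $\upsilon=z_1\cdot dz_2=-\vartheta$.

Consequently both sides of (15) are continuous functions of $(Du,D^2u)$. By density it suffices to prove (15) where $0<s<1$.

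*Step 2: singular value frames.* Near such a point there is a smooth decomposition
$$z=a\,\mathbf n_1\otimes e_1+b\,\mathbf n_2\otimes e_2,\qquad a=\cos\psi,\quad b=\sin\psi,\quad0<\psi<\frac\pi4 .$$
Both pairs of vectors are orthonormal, and $(e_1,e_2)$ is positively oriented. Put $c=a^2-b^2$. Then $s=2ab$ and $c^2=1-s^2$.

Define 1-forms by
$$de_1=\beta e_2,\qquad d\mathbf n_1=\alpha\mathbf n_2+\pi^1,\qquad d\mathbf n_2=-\alpha\mathbf n_1+\pi^2,$$
where $\pi^1,\pi^2$ take values orthogonal to $\mathbf n_1,\mathbf n_2$. A subscript $i$ on a 1-form denotes evaluation on $e_i$. We identify $g$ with $dw/w$, and write $\psi_i=d\psi(e_i)$ and $\kappa_i=\kappa\cdot\mathbf n_i$.

With $\mu=a\alpha-b\beta$ and $\nu=a\beta-b\alpha$,
$$(dz)e_1=-b\,d\psi\,\mathbf n_1+\mu\,\mathbf n_2+a\pi^1,\qquad(dz)e_2=\nu\,\mathbf n_1+a\,d\psi\,\mathbf n_2+b\pi^2 .$$
The symmetry of $D^2u=D(wz)$ gives
$$\nu_1=ag_2-b\psi_2,\qquad\mu_2=bg_1+a\psi_1,\qquad a\pi^1_2=b\pi^2_1.\tag{16}$$
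Let $\kappa^\perp=\kappa-\kappa_1\mathbf n_1-\kappa_2\mathbf n_2$. The definition of $\kappa$ gives
$$\nu_2=\kappa_1+b\psi_1,\qquad\mu_1=\kappa_2-a\psi_2,\qquad a\pi^1_1+b\pi^2_2=\kappa^\perp.\tag{17}$$

We have $\vartheta=b\mu-a\nu=s\alpha-\beta$ and $\upsilon=c^2\beta$. Set $\gamma=c\alpha=a\mu+b\nu$. By (16) and (17),
$$\begin{aligned}
\vartheta_1&=b\kappa_2-a^2g_2,&\vartheta_2&=b^2g_1-a\kappa_1,\\
\gamma_1&=-\psi_2+\tfrac s2g_2+a\kappa_2,\qquad&\gamma_2&=\psi_1+\tfrac s2g_1+b\kappa_1 .
\end{aligned}\tag{18}$$

Put $h=1-1/w$ and $P=1-1/L$. Then
$$\omega=P\alpha-h\beta=h\vartheta+\frac{P-hs}c\,\gamma.\tag{19}$$
Since $d\beta=0$,
$$d\omega=dh\wedge\vartheta+P\,d\alpha+(dP-s\,dh)\wedge\alpha.\tag{20}$$

*Step 3: the three terms of (20).* By (18),
$$dh\wedge\vartheta=\frac{b^2g_1^2+a^2g_2^2-(zg)\cdot\kappa}w.\tag{21}$$

Next, $d\alpha=\pi^2_1\cdot\pi^1_2-\pi^1_1\cdot\pi^2_2$. By (16) and (17),
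$$ab\,d\alpha=|a\pi^1_2|^2-(a\pi^1_1)\cdot(b\pi^2_2)\ge-\tfrac14|\kappa|^2 .$$
Since $P/s=(w-1)/L\le w$,
$$P\,d\alpha\ge-\tfrac w2|\kappa|^2.\tag{22}$$

For the last term put
$$q=\frac{w-1}{L^2},\qquad\rho=\frac{(1-s)^2}{cw}.$$
Then $\partial_sP=q$, $ds=2c\,d\psi$, and
$$w\,\partial_wP-\frac sw=\frac{s(w^2-L^2)}{wL^2}=qs(1-s)\Big(1+s+\frac{1-s}w\Big)=qsc(c+\rho).$$
Hence $dP-s\,dh=qc\,\big(2\,d\psi+s(c+\rho)g\big)$. Eliminate $\psi_1,\psi_2$ by (18), and use $1-c=2b^2$ and $1+c=2a^2$. This gives
$$\begin{aligned}
(dP-s\,dh)\wedge\alpha={}&2q|\gamma|^2-qs(2b^2-\rho)g_1\gamma_2-qs(2a^2+\rho)g_2\gamma_1\\
&-2q(b\kappa_1\gamma_2+a\kappa_2\gamma_1).
\end{aligned}\tag{23}$$

*Step 4: positivity.* Set
$$E=\frac{b^2g_1^2+a^2g_2^2}w+2q|\gamma|^2,\qquad\tau=s\sqrt{qw}.$$
Since $L\ge\max\{1,ws\}$ and $1-s\le c\le a^2$,
$$\tau\le\sqrt{1-1/w},\qquad\tau\le sw,\qquad0\le\rho\le a^2/w .$$
Both $2b^2\tau$ and $\rho\tau$ lie in $[0,2b]$, so $\tau|2b^2-\rho|\le2b$. Also
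$$\tau(2a^2+\rho)\le2a^2\sqrt{1-\tfrac1w}\,\Big(1+\frac1{2w}\Big)\le2a .$$

The two terms of (23) that contain $g$ are therefore bounded in absolute value by
$$2\sqrt{q/w}\,\big(b|g_1\gamma_2|+a|g_2\gamma_1|\big)\le E/\sqrt2 .$$
Since $q\le w$, the last term of (23) is bounded by $\sqrt{2wE}\,|\kappa|\le\frac1{25}E+\frac{25}2w|\kappa|^2$. As $1-\frac1{\sqrt2}-\frac1{25}>\frac14$, (20)–(23) give
$$d\omega+\frac{(zg)\cdot\kappa}w\ge\frac E4-13w|\kappa|^2.\tag{24}$$

Finally, (18) gives $|\vartheta|\le|\kappa|+\sqrt{wE}$. Also
$$\frac{P-hs}c\,|\gamma|\le\frac{s(1-s)(w-1)^2}{cwL}\sqrt{\frac E{2q}}\le\sqrt{wE}.$$
By (19), $|\omega|^2\le2|\kappa|^2+8wE$. Together with (24), this proves (15). ∎

**Proof of Theorem 3.** Let $f$ be smooth, and use the regularization and notation of Section 5. Fix $k\ge1$ and $\varphi\in C_c^\infty(U)$. Put $r=(u-f)/\lambda$, so that $|r|\le2\|f\|_\infty/\lambda$.

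On $\{w>k\}$ we have $\sigma\ge\frac12$ and $\delta\le2\varepsilon$, and the equation reads $r=\sigma(\kappa+\delta\,zg)$. Thus on this set
$$|\kappa|\le2|r|+\delta|g|,\qquad w\delta^2|g|^2\le4\varepsilon\mathcal B.\tag{25}$$

Consider the locally Lipschitz field $T=h_k(w)\,z/\sigma$, extended by zero to $\{w\le k\}$. It satisfies $|T|\le2$. On $\{w>k\}$,
$$\sigma\operatorname{div}T=\frac kw\,zg+h_k(w)(\kappa-\delta\,zg).$$
Consequently
$$\begin{aligned}
\operatorname{div}T\cdot r&=\frac kw(zg)\cdot\kappa+\frac kw\delta|zg|^2+h_k(w)\big(|\kappa|^2-\delta^2|zg|^2\big)\\
&\ge\frac kw(zg)\cdot\kappa-\delta^2|g|^2 .
\end{aligned}$$

Integrate by parts, and use Lemma 5, (25), and $1\le w/k$ on $\{w>k\}$. With an absolute constant $C$,
$$\begin{aligned}
\int\varphi^2\,T:(Du-Df)&=-\lambda\int\big(\varphi^2\operatorname{div}T+2\varphi\,T\nabla\varphi\big)\cdot r\\
&\le\frac{C\lambda}k\int w\big(\varphi^2|r|^2+|\nabla\varphi|^2\big)+C\lambda\varepsilon\int\varphi^2\mathcal B .
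\end{aligned}$$

Let $\varepsilon\to0$. The last term tends to zero by (13). Comparison with $0$ in (3) gives $\limsup\int_\Omega w\le\|f\|_2^2/(2\lambda)$.

On the left we may replace $T$ by $h_k(w)z$ with an error tending to zero. Indeed, as a function of $w\ge1$, $1/\sigma$ is bounded by $2$ and tends to $1$ locally uniformly, while $w$ is locally bounded in $L^2$ by (13). By convexity,
$$h_k(w)\,z:(Du-Df)\ge G_k(w)-G_k(|Df|).$$
We obtain, for $u=R_\lambda f$,
$$\int\varphi^2G_k(|Du|)\le\int\varphi^2G_k(|Df|)+\frac{C'}k\qquad(k\ge1).\tag{26}$$

The constant $C'$ depends only on $\varphi$, $\lambda$, $|\Omega|$ and an upper bound for $\|f\|_\infty$. By mollification, (26) therefore holds for all $f\in L^\infty(\Omega)\cap BV_{loc}(U)$. Letting $k\to\infty$ gives $|D^su|\le|D^sf|$.

For the sharper statement, recall that $u=R_\lambda f$ means $(f-u)/\lambda\in\partial TV(u)$. Hence $u=R_{\tau\lambda}\big(u+\tau(f-u)\big)$ for every $\tau>0$. These data are bounded and belong to $BV_{loc}(U)$, so
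$$|\xi|\le|\xi+\tau(\zeta-\xi)|\qquad\mu\text{-a.e.},$$
with $\xi,\zeta,\mu$ as in the statement. Square, divide by $\tau$, and let $\tau\downarrow0$ along a sequence. This gives $\xi:(\zeta-\xi)\ge0$. ∎

**Proof of Theorem 4(a) and (b).** The case $p=1$ follows from Theorems 1 and 3, and $p\ge2$ is covered by part (c). Let $1<p<2$. By scaling, there is a constant $C_p\in(0,\infty)$ such that
$$\int_0^\infty k^{p-2}G_k(r)\,dk=C_p\,r_+^p .$$
The part of this integral over $(0,k_0)$ is at most $Cr_+$.

Multiply (4), or its flow version, or (26) by $k^{p-2}$ and integrate over $k\ge k_0$. The error terms are integrable because $\int_{k_0}^\infty k^{p-3}\,dk<\infty$. Since $Du\in L^1_{loc}(U)$ by the case $p=1$, we conclude that $Du\in L^p_{loc}(U)$. ∎

## References

1. L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.
2. L. Rudin, S. Osher, E. Fatemi, Nonlinear total variation based noise removal algorithms, *Physica D* 60 (1992).
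3. M. Bonforte, A. Figalli, Total variation flow and sign fast diffusion in one dimension, *J. Differential Equations* 252 (2012).
4. H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
5. A. Briani, A. Chambolle, M. Novaga, G. Orlandi, On the gradient flow of a one-homogeneous functional, *Confluentes Math.* 3 (2011).
6. V. Caselles, A. Chambolle, M. Novaga, The discontinuity set of solutions of the TV denoising problem and some extensions, *Multiscale Model. Simul.* 6 (2007).
7. V. Caselles, K. Jalalzai, M. Novaga, On the jump set of solutions of the total variation flow, *Rend. Semin. Mat. Univ. Padova* 130 (2013).
8. A. Chambolle, M. Łasica, Inclusion and estimates for the jumps of minimizers in variational denoising, arXiv:2312.01900.
9. L. Giacomelli, M. Łasica, A local estimate for vectorial total variation minimization in one dimension, arXiv:1806.02456.
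10. D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
11. C. Goffman, J. Serrin, Sublinear functions of measures and variational integrals, *Duke Math. J.* 31 (1964).
12. Z. Grochulska, M. Łasica, Local estimates for vectorial Rudin–Osher–Fatemi type problems in one dimension, arXiv:2209.05415.
13. M. Łasica, S. Moll, P. Mucha, Total variation denoising in $\ell^1$ anisotropy, *SIAM J. Imaging Sci.* 10 (2017).
14. M. Łasica, P. Rybka, Existence of $W^{1,1}$ solutions to a class of variational problems with linear growth on convex domains, arXiv:2001.00815.
15. F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge, 2012.
16. A. Porretta, On the regularity of the total variation minimizers, arXiv:1909.01695.
17. P. Tolksdorf, Everywhere-regularity for some quasilinear systems with a lack of ellipticity, *Ann. Mat. Pura Appl.* 134 (1983).
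18. T. Valkonen, The jump set under geometric regularization. Part 1: Basic technique and first-order denoising, *SIAM J. Math. Anal.* 47 (2015).
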